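# Exact overlap of the non-holonomic and quasi-integrable deformations of the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-holonomic deformation of the nonlinear Schrödinger equation, at any finite order, is compared with its quasi-integrable deformation by a general potential. All rapidly decreasing solutions with non-zero anomaly that the two systems share are determined. In the defocusing case there are none. In the focusing case they are exactly the travelling waves with a reflectionless profile, and they first appear at third order. For meromorphic nonlinearities and finite sums of powers, only the cubic term with coupling $1/n^2$, $n=2,3,\dots$, admits them. The local problem at first order is also solved, and gauge equivalence is excluded for any dependence on the spectral parameter.

**Keywords:** Nonlinear Schrödinger equation · Non-holonomic deformation · Quasi-integrable deformation · Reflectionless potentials

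## 1 Introduction

The nonlinear Schrödinger (NLS) equation is the flatness condition of a Lax pair, and it is solved by inverse scattering [1,2]. Two well-studied deformations keep the spatial Lax component and alter the temporal one.

The non-holonomic deformation (NHD) adds negative powers of the spectral parameter $\lambda$ and keeps the connection flat. The equation gains a source that obeys differential constraints. The construction originates in the sixth-order KdV equation [3,4], and Kundu developed the corresponding NLS hierarchy [5]. The quasi-integrable deformation (QID) of Ferreira, Luchini and Zakrzewski [6] changes the self-interaction potential instead. The curvature then contains an anomaly, although infinitely many charges remain asymptotically conserved for suitable configurations [6,7].

Abhinav, Guha and Mukherjee [8] asked when the two deformations agree. From the lowest-order constraint they concluded that local agreement needs a spatially discontinuous phase. They also ruled out $\lambda$-independent gauge equivalence, leaving the $\lambda$-dependent case aside, and argued that localized solutions agree asymptotically. Later papers construct both deformations for the NLS and derivative NLS hierarchies [9] and the AB system [10], and discuss their relation for KdV [11]. To our knowledge the common solutions have not been classified at any order.

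### 1.1 Aim and structure of the paper

We classify the localized common solutions for the whole non-holonomic hierarchy and both signs of the coupling. No ansatz or small parameter is used, and agreement is required only on some time interval, however short. Apart from solutions of the undeformed equation, the outcome is as follows.

- The defocusing deformations share no localized solution at any order. The focusing ones share exactly the reflectionless travelling waves (Theorem 2).
- Such solutions are absent at orders one and two, and one exists at order three. It has a linear phase and a non-zero anomaly, so the criterion of [8] does not extend to the hierarchy.
- For meromorphic nonlinearities and finite sums of powers the list is explicit (Theorem 3). The three potentials considered in [8] give no localized overlap.
- At order one the common solutions can be found locally, without boundary conditions (Theorem 1). Two families with smooth phase occur.

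Section 2 treats the NHD and its scattering data. Section 3 treats the QID and its complex poles. Section 4 contains the comparison, and Section 5 concludes.

## 2 NHD of the NLS equation

### 2.1 The hierarchy from the Lax pair

Let $\kappa=1$ in the defocusing case and $\kappa=-1$ in the focusing case. With $Q=q\sigma_++\kappa\bar q\sigma_-$, the NLS Lax pair is

$$U=-i\lambda\sigma_3+Q,\qquad V_0=-i\lambda^2\sigma_3+\lambda Q+\tfrac i2\sigma_3(Q_x-Q^2).$$

The NHD of order $N$ replaces $V_0$ by $V=V_0+G$, where

$$G=\sum_{k=1}^N\lambda^{-k}G_k,\qquad G_k=-ia_k\sigma_3+g_k\sigma_++\kappa\bar g_k\sigma_-,$$

with smooth real $a_k$ and smooth complex $g_k$. The condition $U_t-V_x+[U,V]=0$ gives

$$iq_t+\tfrac12q_{xx}-\kappa|q|^2q=-2g_1\tag{1}$$

and $G_{k,x}=[Q,G_k]-i[\sigma_3,G_{k+1}]$ with $G_{N+1}=0$. In components,

$$a_{k,x}=2\kappa\,\mathrm{Im}(\bar qg_k),\qquad g_{k+1}=\tfrac i2g_{k,x}+a_kq,\qquad g_{N+1}=0.\tag{2}$$

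Up to normalization, $N=1,2$ are the systems written out in [8]. A solution of order $N$ is also one of every higher order.

### 2.2 Evolution of the scattering data

We call $q$ *localized* if it is a smooth map from an open time interval $I$ into the Schwartz space on $\mathbb R$. No boundary condition is imposed on $G$. By (1), (2) and induction, all $g_k$ and $a_{k,x}$ are then localized. Hence $a_k$ has smooth limits $a_k^\pm(t)$ as $x\to\pm\infty$, and

$$G\to-i\omega_\pm\sigma_3,\qquad\omega_\pm=\sum_{k=1}^Na_k^\pm(t)\lambda^{-k}.$$

For real $\lambda$, let $\Phi_\pm\sim e^{-i\lambda x\sigma_3}$ be the Jost solutions of $\Phi_x=U\Phi$ at $\pm\infty$, and write $\Phi_-=\Phi_+S$. The matrix $S$ is smooth on $\mathbb R\times I$. For $\lambda\ne0$, flatness gives $(\partial_t-V)\Phi_\pm=i(\lambda^2+\omega_\pm)\Phi_\pm\sigma_3$, so

$$\partial_tS_{11}=i(\omega_--\omega_+)S_{11},\qquad\partial_tS_{21}=i(2\lambda^2+\omega_++\omega_-)S_{21}.\tag{3}$$

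Two observations will be needed. The second is a form of the known restriction that a singular dispersion relation places on scattering data [2,12].

**(A)** *At a time when $g_1\not\equiv0$, neither $\omega_+$ nor $\omega_-$ vanishes identically in $\lambda$.* Otherwise every $G_k$ tends to zero at one end of the line. Since $Q$ is integrable, $G_{N,x}=[Q,G_N]$ forces $G_N=0$. Descending in $k$ gives $G_1=0$.

**(B)** *Let $y(\lambda,t)$ be smooth and satisfy $y_t=\Omega y$ for $\lambda\neq0$, where $\Omega$ has a pole at $\lambda=0$ for each $t$ in an open interval. Then $y$ vanishes to infinite order at $\lambda=0$ on that interval.* Otherwise take the least $l$ such that $\partial_\lambda^ly(0,t_1)\ne0$ for some $t_1$. Then $y_t(\lambda,t_1)$ is $O(\lambda^l)$, whereas $\Omega y$ is not.

### 2.3 Reflectionless potentials

A Schwartz potential is *reflectionless* if $S_{21}\equiv0$. For $\kappa=1$ there are no eigenvalues, so such a potential is zero. For $\kappa=-1$ we use the following known description, which allows multiple eigenvalues [1,13,14].

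One has $S_{11}=\prod_{k=1}^n(\lambda-\lambda_k)/(\lambda-\bar\lambda_k)$ with $\mathrm{Im}\,\lambda_k>0$. Let $\Lambda$ be the additive semigroup generated by the numbers $-2i\lambda_k$ and $2i\bar\lambda_k$, all of which have positive real part. Then

$$q=f/\tau,\qquad|q|^2=(\log\tau)_{xx}.\tag{4}$$

Here $\tau>0$ on $\mathbb R$, and $f$ and $\tau-1$ are finite sums of terms $cx^le^{-\mu x}$ with $\mu\in\Lambda$. The coefficients $c$ are polynomials in the norming constants and their conjugates. The matrix $\Psi=\Phi_+e^{i\lambda x\sigma_3}$ is rational in $\lambda$, equals the identity at $\lambda=\infty$, and has coefficients meromorphic in $x$.

Thus $q$, $\tilde q(x)=\overline{q(\bar x)}$ and $\rho=q\tilde q$ are meromorphic in $x$. The poles of $\rho$ are exactly the zeros of $\tau$, and they are double. The potential $q(-x)$ is also reflectionless. Therefore $q$ and $\tilde q$ are holomorphic and exponentially small far out at both ends of the strip $|\mathrm{Im}\,x|<1$.

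Let $\mu_1,\dots,\mu_d$ be a $\mathbb Z$-basis of the group generated by $\Lambda$. Then $q$, $\tilde q$ and $\tau$ lie in the field

$$\mathcal K=\mathbb C(x,e^{\mu_1x},\dots,e^{\mu_dx}),$$

whose $d+1$ generators are algebraically independent. We record two consequences.

**(C)** *Let $y\in\mathcal K$ tend exponentially to the same finite limit $c$ as $x\to\pm\infty$. If $y$ is entire, then $y\equiv c$. If $y$ is non-constant, it takes every value in $(\mathbb C\cup\{\infty\})\setminus\{c\}$.*

Indeed, an entire quotient of functions of exponential type has exponential type [15]. By the Paley–Wiener theorem, the Fourier transform of $y-c$ has compact support. By exponential decay it is also analytic, so it vanishes. For the second claim, apply the first to $y$ or to $1/(y-c')$, where $c'$ is an omitted value.

**(D)** *The function $q_x\tilde q_x-\rho^2$ has zero residue at every pole.*

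Indeed, $\Gamma=\Psi_{21}/\Psi_{11}$ obeys $\Gamma_x=2i\lambda\Gamma-\tilde q-q\Gamma^2$, and $q\Gamma=(\log\Psi_{11})_x$. Every coefficient of $q\Gamma$ at $\lambda=\infty$ thus has a meromorphic primitive. The coefficient of $(2i\lambda)^{-3}$ is $q\tilde q_{xx}+\rho^2=(q\tilde q_x)_x-(q_x\tilde q_x-\rho^2)$.

## 3 QID of the NLS equation

### 3.1 The quasi-NLS system

For a potential $\mathcal V(\rho)$, $\rho=|q|^2$, write $F=\mathcal V'=\kappa\rho+h(\rho)$. The QID replaces $V_0$ by $V_Q=V_0-\frac i2h\sigma_3$, and its equation of motion is

$$iq_t+\tfrac12q_{xx}=F(|q|^2)\,q.\tag{5}$$

On solutions of (5) the curvature is

$$U_t-V_{Q,x}+[U,V_Q]=-\tfrac12\mathcal X\sigma_3,\qquad\mathcal X=-i\partial_xh(|q|^2),\tag{6}$$

where $\mathcal X$ is the anomaly. When dealing with localized solutions we assume only that $F$ is real and continuous on $[0,\infty)$, and that

$$F(\rho)=O(\rho^\gamma)\quad(\rho\to0)\quad\text{for some }\gamma>0.\tag{7}$$

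We may take $\gamma\le\frac12$. This covers, with either sign, the three potentials of [6] used in [8]:

$$\kappa\mathcal V=\frac{\rho^{2+\varepsilon}}{2+\varepsilon}\ \ (\varepsilon>-1),\qquad\kappa\mathcal V=\tfrac12\rho^2+\varepsilon\rho^3,\qquad\kappa\mathcal V=\tfrac12\rho^2e^{-\varepsilon\rho}.\tag{8}$$

Put $A=|q|$, $j=\mathrm{Im}(\bar qq_x)$ and $u=j/\rho$. Writing $\mathcal F=(iq_t+\frac12q_{xx})/q$, which equals $F(\rho)$, we obtain from (5)

$$\rho_t+j_x=0,\qquad u_t+uu_x+\mathcal F_x=\Big(\frac{A_{xx}}{2A}\Big)_x.\tag{9}$$

For localized solutions, $\int\rho\,dx$ and $\int j\,dx$ are conserved.

### 3.2 Behavior at a complex pole

The following local computation is of the kind used in pole dynamics and in the Painlevé test [16,17]. Suppose that (9) holds for complex $x$, with $A^2=\rho$ and

$$\rho=(\log\tau)_{xx},\qquad j=-(\log\tau)_{xt}.\tag{10}$$

Suppose also that $\tau=z^mw$, where $z=x-x_0(t)$, $m\ge1$, and $w$ is non-vanishing, holomorphic in $x$ and smooth in $t$. Then

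$$\rho=-mz^{-2}+\rho_0+\rho_1z+\cdots,\qquad j-\dot x_0\rho\ \text{ is holomorphic}.\tag{11}$$

It follows that $u=\dot x_0+O(z^2)$ and $u_t+uu_x=\ddot x_0+O(z^2)$.

Write $A=c(z^{-1}+\alpha_2z+\alpha_3z^2+\cdots)$, so that $c^2=-m$ and $2c^2\alpha_3=\rho_1$. Then $A_{xx}/2A=z^{-2}-\alpha_2+O(z^2)$, and integrating the second equation in (9) gives

$$\mathcal F+\frac\rho m=c_0(t)+\Big(\frac{\rho_1}m-\ddot x_0\Big)z+O(z^2).\tag{12}$$

Finally, $A_x^2$, $\rho u^2$ and $\rho^2$ have residues $-2\rho_1$, $0$ and $-2m\rho_1$. Since $q_x\tilde q_x=A_x^2+\rho u^2$,

$$\operatorname*{Res}_{x=x_0}\,(q_x\tilde q_x-\rho^2)=2(m-1)\rho_1.\tag{13}$$

## 4 Comparison between NHD and QID

A *common solution of order $N$* solves (5) and also (1)–(2) for some $a_k,g_k$. Necessarily

$$g_1=-\tfrac12h(|q|^2)\,q.\tag{14}$$

We call a solution of (5) *proper* if $h(|q|^2)q\not\equiv0$. Otherwise it solves the undeformed equation. For localized solutions, being proper is equivalent to $\mathcal X\not\equiv0$.

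**The local overlap at first order.** Let $N=1$, and work on a small open set where $q=Ae^{i\phi}$ is smooth and $hq\ne0$. Here $h$ may be any real function. By (14) and (2), $a_1=a_1(t)$ and $(hq)_x=-4ia_1q$. Hence

$$hA=c(t)\ne0,\qquad u=\phi_x=\alpha(t)A,\qquad\alpha=-4a_1/c.$$

If $A_x\equiv0$, then (9) makes $A$ and $u$ constant, so $q$ is a plane wave.

If $A_x\ne0$, use $(A,t)$ as coordinates. The identity $Ah(A^2)=c(t)$ shows that $c$ is constant. The continuity equation becomes $A_t+\frac32\alpha AA_x=0$. Thus $x=\beta(t)A+\chi(A)$ for some function $\chi$, with $\dot\beta=\frac32\alpha$. With $p=\beta+\chi'=1/A_x$, the second equation in (9) reads

$$\dot\alpha p-\tfrac12\alpha^2+2\kappa-cA^{-3}=-\frac1A\partial_A\Big(\frac{\chi''}{2Ap^3}\Big).$$

Differentiating in $A$ gives

$$\dot\alpha\chi''+3cA^{-4}=-\partial_A\Big[\frac1A\partial_A\Big(\frac{\chi''}{2Ap^3}\Big)\Big].\tag{15}$$

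The right side is a polynomial in $1/p$ with leading term $-6(\chi'')^3A^{-2}p^{-5}$.

Suppose $\alpha\ne0$, so that $\beta$ can replace $t$. Where $\chi''\ne0$, (15) expresses $\dot\alpha$ as a rational function of $\beta$ whose only pole is $-\chi'(A)$. This pole moves with $A$, while $\dot\alpha$ does not depend on $A$. Hence $\chi''\equiv0$, and then (15) gives $c=0$, a contradiction. Therefore $\alpha=0$, so $A_t=\phi_x=0$. Substitution in (5) yields the following.

**Theorem 1.** *Near each point of a dense open subset of $\{hq\neq0\}$, a smooth common solution of order one is either a plane wave or a standing wave $q=A(x)e^{i(\phi_0-\Omega t)}$ with*

$$h(A^2)=c/A,\qquad\tfrac12A''=\kappa A^3-\Omega A+c,$$

*where $c$, $\Omega$ and $\phi_0$ are constants. All solutions of (5) of these two kinds are common solutions, with $a_1=-h\phi_x/4$.*

Both families have a smooth phase. The modulus–phase relation of [8] is satisfied here through $|g_1|_x=0$, with no divergent phase gradient.

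**Gauge inequivalence.** An invertible gauge transformation conjugates the curvature at each fixed $\lambda$, however it depends on $\lambda$. The NHD curvature is zero. By (6), a quasi-deformed connection is therefore not gauge equivalent to any NHD connection near a point where $\mathcal X\ne0$. This holds at every order, even for a single value $\lambda\neq0$.

### 4.1 Asymptotic behavior and absence of radiation

From now on $q$ is a proper localized common solution of order $N$. Let $J$ be a component of the open set of times at which $g_1\not\equiv0$.

**Exponential decay.** Fix $t\in J$. Put $D=\frac i2\partial_x$ and $\nu(x)=\sup_{x'\ge x}|q(x')|$. Iterating (2) gives

$$\sum_{k=1}^Na_k^+D^{N-k}q=E,\qquad E=-D^Ng_1-\sum_{k=1}^ND^{N-k}\big((a_k-a_k^+)q\big).\tag{16}$$

By (7) and (14), $g_1=O(\nu^{1+2\gamma})$. Also $|a_k-a_k^+|\le2\nu\|g_k\|_{L^1}$, so $(a_k-a_k^+)q=O(\nu^2)$. All derivatives of these functions are bounded. Apply the Landau–Kolmogorov inequality

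$$\|y^{(k)}\|_\infty\le C\|y\|_\infty^{1-k/l}\|y^{(l)}\|_\infty^{k/l}$$

on $[x,\infty)$ with $l$ large. This gives

$$|E(x)|\le C\nu(x)^{1+\gamma}.\tag{17}$$

By (A), the operator on the left of (16) is a non-zero constant times at most $N-1$ factors $\partial_x-\zeta$. Choose $\delta>0$ smaller than $|\mathrm{Re}\,\zeta|$ for every factor with $\mathrm{Re}\,\zeta<0$. For $1\le b\le B$ set

$$\|y\|_k=\sup_{x\ge b}\,x^ke^{\delta\min(x,B)}|y(x)|.$$

Let $y$ be a Schwartz function and $y_1=(\partial_x-\zeta)y$. If $\mathrm{Re}\,\zeta\ge0$, then $|y(x)|\le\int_x^\infty|y_1|$. If $\mathrm{Re}\,\zeta<0$, we use

$$y(x)=e^{\zeta(x-b)}y(b)+\int_b^xe^{\zeta(x-x')}y_1(x')\,dx'$$

together with $x/x'\le1+x-x'$. In both cases $\|y\|_k\le C\|y_1\|_{k+2}+C_b$, where $C$ is independent of $b$ and $B$, and $C_b$ is independent of $B$.

Apply this to each factor in turn. The weight is non-decreasing, so $\|\nu\|_0=\|q\|_0<\infty$, and (17) gives

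$$\|q\|_0\le C\sup_{x\ge b}\big(x^{2N}\nu^\gamma\big)\,\|q\|_0+C_b.$$

Choose $b$ so that the coefficient of $\|q\|_0$ on the right is below $\frac12$, and let $B\to\infty$. Then $q=O(e^{-\delta x})$ as $x\to+\infty$. The same argument applies at $-\infty$.

**Vanishing of the reflection coefficient.** Exponential decay makes $S(\cdot,t)$ analytic in a strip around $\mathbb R$ for each $t\in J$. If $\omega_+\ne\omega_-$ at some time, the same holds on an open interval. Then (3) and (B) give $S_{11}\equiv0$ there, contradicting $S_{11}\to1$ as $\lambda\to\infty$.

So $\omega_+=\omega_-=:\omega$ on $J$, and $S_{11}$ is independent of $t$. By (A), $\omega$ has a pole at $\lambda=0$ throughout $J$. A second use of (B) gives

$$S_{21}\equiv0\quad\text{on }\mathbb R\times J.\tag{18}$$

For $\kappa=1$ this forces $q=0$ on $J$, a contradiction. Hence $\kappa=-1$.

### 4.2 Reduction to travelling waves

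By (18), $q$ has the form (4) with fixed eigenvalues. It remains to exclude breathers and collisions. We shall prove that

$$j=v\rho\quad\text{on }\mathbb R\times J,\qquad v=\frac{\int j\,dx}{\int\rho\,dx}.\tag{19}$$

**Preliminaries.** The norming constants are determined by finitely many $\lambda$-derivatives of the Jost solutions at the fixed points $\lambda_k$. So they, and hence $f$ and $\tau$, are smooth in $t$. In particular $\rho,j,\mathcal F\in\mathcal K$ for each $t$. The continuity equation and decay at $+\infty$ give (10). Since $\mathcal F$ is real on the real axis,

$$\mathcal F^2\rho=(iq_t+\tfrac12q_{xx})(-i\tilde q_t+\tfrac12\tilde q_{xx})\ \text{ is holomorphic wherever }\rho\text{ is}.\tag{20}$$

Call a time *regular* if each zero of $\tau(\cdot,t)$ keeps its multiplicity for nearby $t$. Such a zero is a simple zero of $\partial_x^{m-1}\tau$. It therefore moves smoothly, and Section 3.2 applies to it. Zeros exist by (C).

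Regular times are dense. To see this, take a disc whose boundary is free of zeros during a short time interval. The number of distinct zeros inside is bounded and lower semicontinuous. On the open set of times where it is maximal, the multiplicities are locally constant. Thus each disc is covered for an open dense set of times, and Baire's theorem gives the claim.

Given $t_1,t_2\in J$, choose a small positive value that is non-critical for both $\rho(\cdot,t_i)$. Let $x_i$ be the last real point where it is taken. There is an analytic germ $X$ with $X(x_1)=x_2$ and $X'>0$ such that

$$\rho(X(x),t_2)=\rho(x,t_1),\qquad\mathcal F(X(x),t_2)=\mathcal F(x,t_1).\tag{21}$$

The second identity holds because $\mathcal F=F(\rho)$ for real $x$.

It suffices for (19) that $X$ be affine for all regular $t_1,t_2$. In that case (21) holds on all of $\mathbb R$, and conservation of $\int\rho\,dx$ gives $X'=1$. By continuity, $\rho$ is then a fixed profile carried by its center of mass, which has velocity $v$. The continuity equation gives (19).

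**The transcendental case.** Suppose that $\rho$ and $\mathcal F$ are algebraically independent over $\mathbb C$ at every time. We use Ax's theorem [18]: if power series $y_1,\dots,y_l$ in one variable have no constant term and are linearly independent over $\mathbb Q$, then

$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_l,e^{y_1},\dots,e^{y_l})\ge l+1.$$

If $X$ is not affine, the $2d$ series $\mu_k(x-x_1)$ and $\mu_k(X-x_2)$ are linearly independent over $\mathbb Q$. The field generated by $\mathcal K$ and $\mathcal K\circ X$ then has transcendence degree at least $2d+1$.

However, each of these two fields has transcendence degree $d+1$, and by (21) they share a subfield of transcendence degree two. The generated field thus has transcendence degree at most $2+2(d-1)=2d$. Hence $X$ is affine.

**The algebraic case.** Suppose instead that an irreducible polynomial relation between $\rho$ and $\mathcal F$ holds at one time. It is satisfied by $(\varrho,F(\varrho))$ for all small $\varrho>0$. By analyticity in $x$, it holds at every time in $J$.

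By Gordan's extension of Lüroth's theorem, a subfield of transcendence degree one of a rational function field over $\mathbb C$ has a single generator [19, Ch. 1]. Hence there are rational functions $R,T,Z$, independent of $t$, such that

$$\rho=R(s),\qquad\mathcal F=T(s),\qquad s=Z(\rho,\mathcal F)\in\mathcal K.$$

After a Möbius change of $s$, we may assume $R(\infty)=\infty$.

At each end of the strip $|\mathrm{Im}\,x|<1$, $\rho$ is exponentially small. So $s$ tends exponentially to a zero $s_*$ of $R$, and $s_x\to0$ exponentially on $\mathbb R$ by Cauchy's estimate. This zero equals $\lim_{\varrho\downarrow0}Z(\varrho,F(\varrho))$, so it is the same at both ends and at all times. Moreover $T(s_*)=0$. By (C), $s$ takes every value other than $s_*$.

*Suppose $R$ has at least two distinct poles.* Place two of them at $0$ and $\infty$. At a regular time, consider a point where $s=0$ or $s=\infty$. It is a zero of $\tau$. By (12) its multiplicity is $m=-\lim R/T$, which depends only on which of the two values is taken.

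By (11), $\rho_x^2=-\frac4m\rho^3(1+O(z^2))$. Since $(s_x/s)^2=O(z^{-2})$, this gives

$$\Big(\frac{s_x}s\Big)^2=-\frac{4R(s)^3}{m\,s^2R'(s)^2}+O(1).$$

Let $L(s)$ be the sum of the principal parts at $0$ and $\infty$ of the rational function on the right, each taken with its own $m$. This Laurent polynomial is independent of $t$. The function $(s_x/s)^2-L(s)$ is entire in $x$, so (C) yields

$$s_x^2=s^2\big(L(s)-L(s_*)\big)$$

at all regular times. By (21), $s(X(x),t_2)=s(x,t_1)$. Hence $X'^2=1$, and $X$ is affine.

*Suppose $R$ has only one pole.* Then $R$ is a polynomial, of degree at most two because the poles of $\rho$ are double. At any finite $s_1\ne s_*$, $R$ has at most a simple zero, while $T^2R$ is finite by (20). So $T$ has no finite pole. By (12), $T+R/m$ is bounded at infinity. It vanishes at $s_*$, so

$$\mathcal F=-\rho/m\quad\text{throughout }J.\tag{22}$$

Here $m\ge2$, because $m=1$ would mean $hq\equiv0$. Only this case remains.

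**The rescaled cubic case.** Assume (22). By (12), every zero of $\tau$ at a regular time has multiplicity $m$ and satisfies $\ddot x_0=\rho_1/m$. By (D) and (13), $\rho_1=0$. These statements hold as long as the multiplicity persists, so each zero moves at constant complex velocity during some time interval.

Next, $\tau$ extends to an entire function of $(x,t)\in\mathbb C^2$. Expand $q=f/\tau$ as a formal series $\sum_{\mu\in\Lambda}q_\mu e^{-\mu x}$, and likewise $\tilde q$. Each $q_\mu$ is a polynomial in $x$ whose degree is bounded in $t$. Equation (22) gives

$$i\partial_tq_\mu+\tfrac12(\partial_x-\mu)^2q_\mu=-\frac1m\sum_{\mu'+\mu''+\mu'''=\mu}q_{\mu'}q_{\mu''}\tilde q_{\mu'''}.$$

For the coefficients of $q_\mu$ this is a constant-coefficient linear system. Its forcing is a finite sum involving only exponents of smaller real part. By induction on $\mathrm{Re}\,\mu$, all coefficients of $q$, and by Schwarz reflection those of $\tilde q$, extend to entire functions of $t$. Through $(\log\tau)_{xx}=q\tilde q$, each of the finitely many coefficients of $\tau$ is a polynomial in these. This proves the extension, and (9), (10) and (22) continue to $\mathbb C^2$.

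Suppose that two zeros at a regular time have velocities $v_1\ne v_2$. Their lines meet in $\mathbb C^2$, and we move the meeting point to the origin. By analytic continuation, $\tau$ is divisible by $(x-v_1t)^m(x-v_2t)^m$.

Give $x$ weight one and $t$ weight two. Let $\tau_0$ be the part of the Taylor series of $\tau$ of lowest weight $l$, so that

$$\tau_0=\lim_{\epsilon\to0}\epsilon^{-l}\tau(\epsilon x,\epsilon^2t)$$

locally uniformly. The system (9), (10), (22) is invariant under this scaling, so $\tau_0$ solves it too. But for $t\neq0$, $\tau_0$ vanishes along $x=0$ to a fixed order $M\ge2m$. Equation (12) then gives $\mathcal F=-\rho/M+O(1)$, which contradicts (22).

All zeros therefore share one velocity $v_1$. By (11), $j-v_1\rho$ is entire, and by (C) it vanishes. Integration gives $v_1=v$. Since regular times are dense, (19) follows in this case too.

**The profile.** By (19), $\rho_t+v\rho_x=0$, and the analytic function $e^{-ivx}q$ is real up to a time-dependent phase. Thus $q=\varphi(x-vt)e^{i(vx+\theta(t))}$ with $\varphi$ real. Equation (5) shows that $\eta^2:=2\dot\theta+v^2$ is constant, and that

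$$\varphi''=\big(\eta^2+2F(\varphi^2)\big)\varphi,\qquad\varphi'^2=\eta^2\varphi^2+2\int_0^{\varphi^2}F(\varrho)\,d\varrho.\tag{23}$$

A zero of $\varphi$ would be double and would force $\varphi\equiv0$, so we may take $\varphi>0$. Since $(\varphi'/\varphi)^2\to\eta^2$ at infinity, exponential decay allows us to take $\eta>0$. Since $|\varphi'|$ is a function of $\varphi$, the profile is symmetric near its maximum, and hence everywhere by analyticity. After centering,

$$q=\varphi(x-vt-x_0)\exp i\Big(vx+\tfrac12(\eta^2-v^2)t+\theta_0\Big).\tag{24}$$

The factor $e^{ivx}$ only shifts $\lambda$, so $\varphi$ is reflectionless. Finally, $\|g_1\|_{L^2}$ is a positive constant on $J$, so $J=I$ by continuity.

### 4.3 The converse and the order of the deformation

Let (24) be a proper solution of (5) with $\kappa=-1$ and $\varphi$ reflectionless. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $q$, and put

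$$P=\prod_{k=1}^n(\lambda-\lambda_k)(\lambda-\bar\lambda_k),\qquad\Delta=\Big(\lambda+\frac v2\Big)^2+\frac{\eta^2}4,\qquad\Sigma=\Phi_+\sigma_3\Phi_+^{-1}.$$

The matrix $\Sigma$ is rational in $\lambda$, and

$$\Sigma+\mathbb 1=\frac2{S_{11}}\binom{\Phi_{-,11}}{\Phi_{-,21}}\big(\Phi_{+,22},\,-\Phi_{+,12}\big).$$

Both vectors are holomorphic and non-zero for $\mathrm{Im}\,\lambda>0$. Together with conjugation symmetry, this shows that the least common denominator of $\Sigma$ is exactly $P$. Expanding $\Sigma_x=[U,\Sigma]$ at $\lambda=\infty$ gives $-i\lambda^2\Sigma=V_0+O(\lambda^{-1})$.

The wave (24) satisfies $q_t=-vq_x+\frac i2(\eta^2+v^2)q$. This says that $U$ forms a flat pair with

$$V_*=-vU+\tfrac i4(\eta^2+v^2)\sigma_3.$$

So $(U,V_0+G)$ is flat exactly when $Y=V_0+G-V_*$ obeys $Y_x=[U,Y]$. In that case the limit $x\to+\infty$ identifies $Y$, and

$$G=-i(\Delta+\omega)\Sigma-V_0+V_*.\tag{25}$$

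Conversely, for any real $\omega=\sum_{k=1}^Nc_k\lambda^{-k}$, formula (25) defines a flat pair. The resulting $G$ is $O(\lambda^{-1})$ at infinity and is traceless and anti-Hermitian for real $\lambda$. It is a polynomial in $\lambda^{-1}$ of degree at most $N$ exactly when

$$P\ \text{ divides }\ \lambda^N(\Delta+\omega).\tag{26}$$

Thus we need a real multiple of $P$, of degree $N+2$, whose three leading coefficients are those of $\Delta$. This requires $N\ge2n-2$. For $N=2n$ a suitable monic quadratic factor always exists.

Orders one and two are impossible. Indeed, take $N=2$ in (16), divide by $q$ and use (17). Since $q_x/q\to iv-\eta$ as $x\to+\infty$, we get $a_2^+-\frac12(v+i\eta)a_1^+=0$. Both coefficients are real, so both vanish, contrary to (A).

Sections 4.1–4.3 together prove the main result.

**Theorem 2.** *Let $F$ be real and continuous and satisfy (7). Let $q$ be a proper localized solution of (5) on an open time interval.*

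1. *If $\kappa=1$, then $q$ solves the NHD of no order.*
2. *If $\kappa=-1$, then $q$ solves the NHD of some order if and only if it is a travelling wave (24) with a positive, even, reflectionless profile.*
3. *In that case the admissible orders are those for which (26) can be met. If the profile has $n$ eigenvalues in the upper half-plane, counted with multiplicity, the least order lies between $\max(3,2n-2)$ and $2n$.*

**An example at third order.** Take $\kappa=-1$, $F=-\rho/4$ and $v=\sqrt3$. Put $y=\operatorname{sech}(x-vt)$ and $\Theta=vx-t$. Then $q=2ye^{i\Theta}$ solves (5). It solves (1)–(2) with $N=3$ and

$$\begin{aligned}
a_1&=-3v,&g_1&=-3y^3e^{i\Theta},\\
a_2&=\tfrac92y^4-9,&g_2&=\big[\tfrac32vy^3-6vy-\tfrac{3i}2(y^3)_x\big]e^{i\Theta},\\
a_3&=v\big(-\tfrac92y^4+6y^2-3\big),\quad&g_3&=\big[\tfrac92y^3-9y+iv(\tfrac32y^3-3y)_x\big]e^{i\Theta}.
\end{aligned}$$

This follows from $y_{xx}=y-2y^3$ and $(y^3)_{xx}=9y^3-12y^5$. The anomaly $\mathcal X=-3i(y^2)_x$ is non-zero. So the lower bound three in Theorem 2 is attained.

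### 4.4 Particular potentials

Suppose that a proper localized common solution exists, and fix a regular time.

First let $F$ be the restriction of a meromorphic function on $\mathbb C$. Then $\mathcal F=F(\rho)$ for complex $x$ as well. Near one of its poles, $\rho$ covers a neighborhood of infinity. So (12) shows that $F(\rho)+\rho/m$ is bounded for large $|\rho|$. A finite pole of $F$ would be non-zero by (7), hence attained by $\rho$ by (C), and this contradicts (20). Liouville's theorem and $F(0)=0$ give $F=-\rho/m$.

Next let $F=\sum c_k\rho^{\beta_k}$ be a finite sum with distinct $\beta_k>0$. Continue $\mathcal F=F(\rho)$ toward a pole of $\rho$, avoiding the zeros and the other poles. On every branch $|\rho^{\beta_k}|=|\rho|^{\beta_k}$. So (12) again forces $F=-\rho/m$.

In both cases (23) gives $\varphi=\sqrt m\,\eta\operatorname{sech}\eta x$. Satsuma and Yajima [20] showed that this potential is reflectionless exactly when $\sqrt m$ is an integer. Theorem 2 now gives the following.

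**Theorem 3.** *Let $F$ be as in Theorem 2. Suppose that it is meromorphic on $\mathbb C$ or is a finite sum of positive powers. A proper localized common solution of some order exists if and only if*

$$\kappa=-1,\qquad F(\rho)=-\rho/n^2,\qquad n\in\{2,3,\dots\}.$$

*These solutions are then exactly the waves (24) with $\varphi=n\eta\operatorname{sech}\eta x$, $\eta>0$. In particular, none exists at any order for the potentials (8) with $\varepsilon\ne0$.*

The exceptional equations are rescaled copies of the NLS equation. They are nevertheless anomalous with respect to the fixed Lax component $U$.

## 5 Conclusion

We have determined the localized overlap of the quasi-integrable deformation with the entire non-holonomic NLS hierarchy. The pole of the non-holonomic dispersion relation removes all radiation, which settles the defocusing case. In the focusing case, the requirement that the source be a fixed function of $|q|^2$ times $q$ also removes all breathers and collisions. The reflectionless travelling waves remain, and they first appear at order three. Even on these solutions the two connections are not gauge equivalent.

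Theorems 2 and 3 concern exact agreement for rapidly decreasing fields. They do not address approximate agreement as $t\to\pm\infty$. Dark-soliton and periodic backgrounds are covered only at order one, by Theorem 1, and we leave their classification at higher orders open.
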